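\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmbc}{Theorem BCNR}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Re{\mathop{\rm Re}\nolimits}

\title{Weakly dense orbits tending to infinity and a mixing operator without invariant subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

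\begin{document}
\maketitle

\begin{abstract}
We construct an invertible operator $T$ on a separable Hilbert space such that the orbit of every non-zero vector tends to infinity in norm and is at the same time weakly dense. Thus $T$ has no non-trivial weakly closed invariant sets, although all its orbits are norm closed and discrete and $T$ is not even supercyclic. The adjoint $T^*$ is topologically mixing, and every non-zero vector is norm hypercyclic for both $T^*$ and its inverse. In particular, the invariant subset problem on Hilbert space has a negative solution within the class of mixing operators. The norms of $T$ and $T^{-1}$ can be made arbitrarily close to $1$. The proof combines the doubling mechanism of the recent counterexample to the invariant subspace problem with Rota's model and Riesz products. It does not rely on any previously constructed counterexample.
\end{abstract}

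\section{Introduction}\label{s1}

All Hilbert spaces below are complex and separable, and all operators are linear and bounded. We write $\N$ for the set of positive integers, $\T$ for the unit circle and $\lambda$ for the normalized Lebesgue measure on $\T$. The adjoint, the spectrum and the spectral radius of an operator $T$ are denoted by $T^*$, $\sigma(T)$ and $r(T)$. The algebra $\C[z,z^{-1}]$ of Laurent polynomials is denoted by $\LL$.

Let $T$ be an operator on a Hilbert space $H$. A vector $x$ is {\it hypercyclic} for $T$ if its orbit
$$
O(T,x)=\{T^nx:n\geq0\}
$$
is norm dense, and {\it weakly hypercyclic} if the orbit is weakly dense. It is {\it supercyclic} if the scalar multiples of the elements of $O(T,x)$ form a norm dense set. We call $T$ {\it hypertransitive} (respectively, {\it weakly hypertransitive}) if all non-zero vectors are hypercyclic (respectively, weakly hypercyclic). Equivalently, $\{0\}$ and $H$ are the only non-empty norm closed (respectively, weakly closed) $T$-invariant sets. Finally, $T$ is {\it mixing} if for any non-empty open sets $W_1,W_2\subseteq H$ the set $T^n(W_1)$ meets $W_2$ for all sufficiently large $n$. Our general reference for linear dynamics is \cite{bm}.

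A basic problem about weak hypercyclicity is how far it can be from norm hypercyclicity. Chan and Sanders \cite{cs} showed that the two notions differ. Shkarin \cite{sh} found weakly hypercyclic coanalytic Toeplitz operators for which the norms increase strictly along every non-zero orbit. In the other direction, an orbit which grows too fast is not weakly dense. This is a consequence of the complex plank theorem of Ball \cite{ball}.

\begin{thmb}
If vectors $x_n$ in a complex Hilbert space satisfy $\sum_n\|x_n\|^{-2}<\infty$, then there is a vector $y$ such that $|\langle x_n,y\rangle|\geq1$ for all $n$.
\end{thmb}

The operators of \cite{cs,sh} have many non-zero vectors which are not weakly hypercyclic. Indeed, a weakly hypertransitive operator has no non-trivial closed invariant subspaces. Read \cite{read} constructed a hypertransitive operator on $\ell_1$, but the first Hilbert space operator without invariant subspaces was obtained only recently, by the coupled-block construction of \cite{cl}; see \cite{ba1,tao} for expositions. Badea, Calderaro, Noor and Reis \cite{bcnr} then solved the invariant subset problem.

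\begin{thmbc}
For every $\rho>1$ there is an operator $T$ on $\ell_2$ with $\|T\|<\rho$ such that $T$ and $T^*$ are hypertransitive.
\end{thmbc}

Badea \cite{ba2} obtained such operators with prescribed bounds on the powers. Walmsley \cite{wa} obtained an invertible one, which is not weakly mixing and whose inverse is not hypertransitive. In all these examples the weak density of the orbits is merely a consequence of their norm density. We show that every non-zero orbit can be weakly dense while the dynamics in the norm topology has no recurrence at all.

\begin{theorem}\label{main1}
For every $\rho>1$ there is an invertible operator $T$ on $\ell_2$ with $\|T\|\leq\rho$ and $\|T^{-1}\|\leq\rho$ such that for every non-zero $x\in\ell_2$,
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] the orbits $O(T,x)$ and $O(T^{-1},x)$ are weakly dense in $\ell_2;$
\item[\rm(2)] $\|T^nx\|\to\infty$ and $T^nx/\|T^nx\|\to0$ weakly as $|n|\to\infty$.
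\end{itemize}
\end{theorem}

The operator we construct has the following further properties.

\begin{corollary}\label{cor}
The operator $T$ of Theorem~$\ref{main1}$ can be chosen so that
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] every non-zero vector has a norm neighborhood $W$ with $\inf_{x\in W}\|T^nx\|\to\infty$ as $|n|\to\infty;$
\item[\rm(2)] for every finite dimensional subspace $L$, the set $\bigcup_{n\in\Z}T^n(L)$ is weakly sequentially closed and is nowhere dense in the norm topology. In particular, $T$ is not supercyclic.
\end{itemize}
\end{corollary}

Thus the action $(n,x)\mapsto T^nx$ of $\Z$ on $\ell_2\setminus\{0\}$ is free and proper for the norm topology, but minimal for the weak one. Feldman \cite{fe} asked whether $1$-weak hypercyclicity, which is weaker than weak hypercyclicity, implies supercyclicity on a Hilbert space. A counterexample is given in \cite{sh}. By Corollary~\ref{cor}, the answer stays negative even if every non-zero vector is assumed to be weakly hypercyclic.

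Our second result concerns the norm topology. The adjoint of a mixing operator is never hypercyclic, since its non-zero orbits tend to infinity. Hence none of the hypertransitive operators of \cite{bcnr,ba2,wa} is mixing.

\begin{theorem}\label{main2}
For every $\rho>1$ there is an invertible mixing operator $S$ on $\ell_2$ with $\|S\|\leq\rho$ and $\|S^{-1}\|\leq\rho$ such that both $S$ and $S^{-1}$ are hypertransitive.
\end{theorem}

Both theorems come from one construction, with $T=S^*$. For an invertible operator $S$ on $H$, a vector $x\in H$ and $n\in\Z$, put
$$
d_n(S,x)=\inf_{y\in H}\bigl(\|y-x\|^2+\|S^ny\|^2\bigr)^{1/2}.
$$
This is the distance in $H\oplus H$ from $(x,0)$ to the graph of $S^n$.

\begin{theorem}\label{tech}
For every $\rho>1$ there are an invertible operator $S$ on $\ell_2$ with $\|S^{\pm1}\|\leq\rho$ and a unit vector $e$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(A1)] for all non-zero $x,y\in\ell_2$ there is $p\in\LL$ with $\langle p(S)x,y\rangle\neq0;$
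\item[\rm(A2)] for every $q\in\LL$, the operator $q(S)$ belongs to the closure in the strong operator topology of each of the sets $\{S^n:n\in\N\}$ and $\{S^{-n}:n\in\N\};$
\item[\rm(A3)] $d_n(S,e)\to0$ as $|n|\to\infty$.
\end{itemize}
\end{theorem}

The mechanism behind (A1) is that of \cite{cl}, which we use in the form described in \cite{bcnr}. A finite dimensional space is embedded diagonally into two copies of itself, on which polynomials can act independently, and the two copies are placed one after the other in a Jordan chain. We implement it by rational approximation and Rota's model \cite{ro}, in place of explicit matrices. The idea of passing from cyclicity to hypercyclicity by approximating polynomials with powers is also taken from \cite{bcnr}.

The new difficulty is to have (A2) and (A3) together. In \cite{bcnr}, $q(S)$ is the strong limit of a sequence of powers of $S$. This is impossible here, because (A3) forces $\|S^n\|\to\infty$. We produce instead long finite families of powers which are close to $q(S)$ in quadratic mean, although each of them has large norm. The estimate is Bessel's inequality with respect to a Riesz product, and the same Riesz product lets us control $d_n$ for all $n$ at once. This may be viewed as an operator version of the use of almost orthogonal sequences in \cite[Lemma~4.1]{sh}.

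In Section~\ref{s2} we deduce Theorems~\ref{main1} and~\ref{main2} and Corollary~\ref{cor} from Theorem~\ref{tech}. Section~\ref{s3} develops the approximation tools, and Section~\ref{s4} contains the proof of Theorem~\ref{tech}. Comments and open questions are collected in Section~\ref{s5}.

\section{Mixing operators and orbits of their adjoints}\label{s2}

The following is a quantitative form of a well-known observation.

\begin{lemma}\label{dual}
Let $S$ be an invertible operator on $H$ and $T=S^*$. For all $x,y\in H$ and $n\in\Z$,
\begin{align}
|\langle T^nx,y\rangle|&\leq d_n(S,y)\bigl(\|x\|^2+\|T^nx\|^2\bigr)^{1/2},\label{du1}\\
|\langle x,y\rangle|&\leq d_{-n}(S,y)\bigl(\|x\|^2+\|T^nx\|^2\bigr)^{1/2}.\label{du2}
\end{align}
If $d_n(S,y)\to0$ as $|n|\to\infty$ for every $y\in H$, then $S$ is mixing.
\end{lemma}

\begin{proof}
For every $u\in H$ we have $\langle T^nx,y\rangle=\langle T^nx,y-u\rangle+\langle x,S^nu\rangle$. The Cauchy--Schwarz inequality gives (\ref{du1}). Replacing $x$ by $T^nx$ and $n$ by $-n$, we get (\ref{du2}).

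Under the last assumption, for any $x,y\in H$ there are $u_n\to x$ and $v_n\to y$ such that $S^nu_n\to0$ and $S^{-n}v_n\to0$ as $n\to+\infty$. The vectors $w_n=u_n+S^{-n}v_n$ satisfy $w_n\to x$ and $S^nw_n\to y$. Hence $S$ is mixing.
\end{proof}

For the rest of this section we assume Theorem~\ref{tech}.

\begin{proof}[Proof of Theorems~$\ref{main1}$ and~$\ref{main2}$]
Let $S$ and $e$ be as in Theorem~\ref{tech} and let $T=S^*$. Fix $x\neq0$. By (A1), both linear spaces $\{q(S)x:q\in\LL\}$ and $\{q(S)^*x:q\in\LL\}$ are dense. By (A2), the first one lies in the norm closure of each of $O(S,x)$ and $O(S^{-1},x)$. Taking adjoints is continuous in the weak operator topology. Hence the second one lies in the weak closure of each of $O(T,x)$ and $O(T^{-1},x)$. Thus $S^{\pm1}$ are hypertransitive and $T^{\pm1}$ are weakly hypertransitive.

Each $d_n(S,\cdot)$ is a seminorm not exceeding the norm, and $d_n(S,q(S)e)\leq\|q(S)\|\,d_n(S,e)$ for $q\in\LL$. The vectors $q(S)e$ are dense, so (A3) implies that $d_n(S,y)\to0$ as $|n|\to\infty$ for every $y$. By Lemma~\ref{dual}, $S$ is mixing. Inequality (\ref{du2}) with $y=x$ shows that $\|T^nx\|\to\infty$. Now (\ref{du1}) shows that $\langle T^nx,y\rangle/\|T^nx\|\to0$ for every $y$.
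\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
Let $T$ be as above. If $y\neq0$ and $\|x-y\|<\|y\|/2$, then $|\langle x,y\rangle|\geq\|y\|^2/2$. So (1) follows from (\ref{du2}).

Suppose that $x_j\in L$ and $T^{n_j}x_j\to y$ weakly. If $(n_j)$ has a constant subsequence, then $y\in T^n(L)$ for some $n$. Otherwise $|n_j|\to\infty$. The sequence $T^{n_j}x_j$ is bounded and the unit sphere of $L$ is compact, so (1) yields $x_j\to0$. By (\ref{du1}), $\|y\|^2=\lim\langle T^{n_j}x_j,y\rangle=0$. Hence the set in (2) is weakly sequentially closed, and in particular norm closed. It has empty interior by the Baire theorem.
\end{proof}

\section{Enlargements}\label{s3}

A {\it column} is a tuple $F=(p_1,\dots,p_m)\in\LL^m$. Elements of $\LL$ are regarded as columns of length one. For a set $\Omega\subseteq\C\setminus\{0\}$ and an invertible operator $S$ on $H$, we put
$$
\|F\|_\Omega=\sup_{z\in\Omega}\Bigl(\sum_{i=1}^m|p_i(z)|^2\Bigr)^{1/2},\qquad F(S):H\to H^m,\quad F(S)x=(p_1(S)x,\dots,p_m(S)x).
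$$
An operator defined on $H$ acts on $H^m$ coordinatewise. We also put
$$
\Gamma(S)=\T\cup\{|\zeta|^{-s}\zeta:\zeta\in\sigma(S),\ 0\leq s\leq1\},\qquad
\|F\|_S=\max\{\|F(S)\|,\|F\|_{\Gamma(S)}\}.
$$
The compact connected set $\Gamma(S)$ consists of $\T$ and the radial segments joining the points of $\sigma(S)$ to $\T$. A {\it block} is an invertible operator on a finite dimensional Hilbert space which has no eigenvalues on $\T$.

\begin{definition}\label{enl}
Let $S$ be an invertible operator on $K$ with a distinguished unit vector $e\in K$. Let $\F$ be a finite set of columns and let $\epsilon>0$. Let $R$ be an invertible operator on $H$, let $V:K\to H$ be an isometry and put $Q=I-VV^*$. We call $(R,V)$ an {\it $(\F,\epsilon)$-enlargement} of $S$ if for all $F\in\F$ and $n\in\Z$,
\begin{itemize}\itemsep=-2pt
\item[\rm(E1)] $\|F(R)V-VF(S)\|<\epsilon$, \ $\|V^*F(R)-F(S)V^*\|<\epsilon$ \ and \ $\|QF(R)Q\|<\|F\|_{\Gamma(S)}+\epsilon$;
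\item[\rm(E2)] $\|F\|_{\Gamma(R)}<\|F\|_{\Gamma(S)}+\epsilon$;
\item[\rm(E3)] $d_n(R,Ve)\leq d_n(S,e)+\epsilon$.
\end{itemize}
The distinguished vector of $R$ is then $Ve$.
\end{definition}

\begin{lemma}\label{elem}
{\rm(a)} If $(R,V)$ is an $(\F,\epsilon)$-enlargement of $S$, then $\|F\|_R<\|F\|_S+2\epsilon$ for $F\in\F$.

{\rm(b)} An $(\F,\epsilon)$-enlargement of an $(\F,\epsilon)$-enlargement of $S$ is an $(\F,3\epsilon)$-enlargement of $S$.

{\rm(c)} Let $S$ be a block and let $(R,V)$ satisfy {\rm(E1)}. Let $M\subseteq H$ be a closed subspace invariant under $R^{\pm1}$, and suppose that every unit vector of $V(K)$ is at distance at most $\delta<1$ from $M$. Then there is an isometry $V':K\to M$ with $\|V'-V\|\leq2\delta$ such that $(R|_M,V')$ satisfies {\rm(E1)} with $\epsilon+C\delta$ in place of $\epsilon$, where $C=8\max_{F\in\F}(\|F\|_S+2\epsilon)$.
\end{lemma}

\begin{proof}
(a) Write $F(R)$ as a $2\times2$ matrix with respect to $H=V(K)\oplus Q(H)$. By (E1), the diagonal part has norm less than $\|F\|_S+\epsilon$ and the off-diagonal part has norm less than $\epsilon$. Combine this with (E2).

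(b) Let $(R',V')$, acting on $H'$, be the second enlargement. We use the isometry $V'V$. The errors in (E2), (E3) and the first two inequalities of (E1) add up. The orthogonal complement of $V'V(K)$ is $V'Q(H)\oplus(H'\ominus V'(H))$. The compression of $F(R')$ to this space has diagonal entries of norm less than $\|F\|_{\Gamma(S)}+2\epsilon$ and off-diagonal entries of norm less than $\epsilon$.

(c) Let $P_M$ be the orthogonal projection onto $M$ and let $V'$ be the isometric factor in the polar decomposition of $P_MV$. The singular values of $P_MV$ lie in $[1-\delta,1]$, so $\|V'-V\|\leq2\delta$ and $\|V'V'^*-VV^*\|\leq4\delta$. As in (a), $\|F(R)\|<\|F\|_S+2\epsilon$. Hence replacing $V$ by $V'$ changes each left-hand side in (E1) by at most $C\delta$. Restricting to $M$ does not increase any of them.
\end{proof}

The next lemma is a variant of Rota's theorem \cite{ro} on universal models.

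\begin{lemma}\label{rota}
Let $R$ be an invertible operator on $H$ with a distinguished unit vector, and let $\F$ and $\epsilon$ be given. There are a Hilbert space $\widehat H\supseteq H$ and an operator $\widehat R$ on $\widehat H$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] $\widehat R|_H=R$, and $\widehat R$ together with the inclusion map is an $(\F,\epsilon)$-enlargement of $R;$
\item[\rm(2)] on some connected open set $\Omega\supset\T$ there is a holomorphic function $E$, whose values are operators from $H$ to $\widehat H$, such that $\widehat RE(w)=wE(w)$ for $w\in\Omega$ and the ranges of the $E(w)$ span a dense subspace of $\widehat H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be the open $\delta$-neighborhood of $\Gamma(R)$. It is bounded and connected. For small $\delta$ we have $0\notin\overline\Omega$, and
\begin{equation}\label{thin}
\|F\|_{\Gamma'}<\|F\|_{\Gamma(R)}+\epsilon\ \ \text{for $F\in\F$,\ \ where}\ \ \Gamma'=\{|\zeta|^{-s}\zeta:\zeta\in\overline\Omega,\ 0\leq s\leq1\}.
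\end{equation}
Let $Y$ be the dual of the Bergman space $A^2(\Omega)$, let $k(w)\in Y$ be the evaluation at $w\in\Omega$, and let $B$ be the dual of the operator of multiplication by $z$. The function $k$ is holomorphic, its values span a dense subspace, $Bk(w)=wk(w)$ and $\sigma(B)\subseteq\overline\Omega$. Moreover, $\|F(B)\|\leq\|F\|_\Omega$ for every column $F=(p_i)$, since $F(B)$ is dual to the operator $(\phi_i)\mapsto\sum p_i\phi_i$.

Put $\widehat H=Y\otimes H$, $\widehat R=B\otimes I$ and $E(w)x=k(w)\otimes x$. Then (2) holds. Define
$$
Jx=\frac1{2\pi i}\int_\gamma k(w)\otimes(w-R)^{-1}x\,dw,\qquad x\in H,
$$
where the cycle $\gamma$ surrounds $\sigma(R)$ in $\Omega$. By Cauchy's theorem, $\widehat RJ=JR$. Evaluating the first tensor factor of $Jx$ at the constant function $1$ gives back $x$, so $J$ is bounded below.

For $t>0$, give $\widehat H$ the equivalent Hilbert norm
$$
\|Jx+\xi\|_t^2=\|x\|^2+t^2\|\xi\|^2,\qquad x\in H,\ \ \xi\perp J(H),
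$$
and identify $H$ with $J(H)$. With respect to $H\oplus J(H)^\perp$, the operator $F(\widehat R)$ is upper triangular. Its first diagonal entry is $F(R)$, its second one has norm at most $\|F\|_\Omega$, and its corner has norm $O(1/t)$. By (\ref{thin}), (E1) holds for large $t$. Condition (E2) holds since $\Gamma(\widehat R)\subseteq\Gamma'$. Condition (E3) holds since the graph of $\widehat R^n$ contains that of $R^n$.
\end{proof}

We shall return to finite dimensions by restricting $\widehat R$ to spans of root vectors. The {\it root subspace} of a block $S$ at $\zeta$ is $\bigcup_j\ker(S-\zeta)^j$.

\begin{lemma}\label{two}
Let $(R,V)$ be an $(\F,\epsilon)$-enlargement of a block $S$ on $K$, and let $G$ be any column. For all real $\alpha<1<\beta$ sufficiently close to $1$, the block $S$ has an $(\F,4\epsilon)$-enlargement $(S',V')$ such that $S'$ is a block, $\sigma(S')\subseteq\{\alpha,\beta\}$ and
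\begin{itemize}\itemsep=-2pt
\item[\rm(1)] every unit vector of $V'(K)$ is at distance less than $\epsilon$ from each of the root subspaces of $S'$ at $\alpha$ and at $\beta;$
\item[\rm(2)] $\|G\|_{S'}<\|G\|_R+2\epsilon$ and $\|G(S')V'\|<\|G(R)V\|+\epsilon;$
\item[\rm(3)] $\limsup_{|n|\to\infty}d_n(S',V'e)\leq\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{rota} to $R$, $\F\cup\{G\}$ and $\epsilon$. By Lemma~\ref{elem}(b), $(\widehat R,V)$ is an $(\F,3\epsilon)$-enlargement of $S$. Let $\alpha<1<\beta$ be so close to $1$ that they lie in $\Omega$ and
\begin{equation}\label{ab}
\|F\|_{\T\cup[\alpha,\beta]}<\|F\|_\T+\epsilon\quad\text{for }F\in\F\cup\{G\}.
\end{equation}
Let $\zeta\in\{\alpha,\beta\}$. Since $\Omega$ is connected, the vectors $E^{(l)}(\zeta)x$ with $l\geq0$ and $x\in H$ span a dense subspace of $\widehat H$. Each of them is annihilated by a power of $\widehat R-\zeta$. Hence there is an increasing sequence of finite dimensional invariant subspaces $M_j^\zeta$, with dense union, on each of which $\widehat R-\zeta$ is nilpotent.

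Let $S_j$ be the restriction of $\widehat R$ to $M_j=M_j^\alpha+M_j^\beta$. Lemma~\ref{elem}(c) gives isometries $V_j:K\to M_j$ with $V_j\to V$ such that $(S_j,V_j)$ satisfies (E1) with $4\epsilon$ for large $j$. For large $j$, (1) holds as well. Condition (E2) and statement (2) follow from (\ref{ab}), from Lemma~\ref{elem}(a) applied to $\widehat R$, and from the convergence $G(S_j)V_j\to G(R)V$. Statement (3) follows from (1), because $S_j^n\to0$ on $M_j^\alpha$ and $S_j^{-n}\to0$ on $M_j^\beta$ as $n\to+\infty$.

It remains to check (E3). Fix $j_0$ and vectors $u_\zeta\in M^\zeta_{j_0}$ with $\|u_\zeta-Ve\|<\epsilon/2$. Choose $N$ such that $\|\widehat R^nu_\alpha\|<\epsilon$ and $\|\widehat R^{-n}u_\beta\|<\epsilon$ for $n>N$. Then $d_n(S_j,V_je)<2\epsilon$ for all $|n|>N$ and all large $j$. For each of the finitely many remaining $n$, the density of $\bigcup M_j$ gives
$$
\lim_{j\to\infty}d_n(S_j,V_je)=d_n(\widehat R,Ve)\leq d_n(S,e)+3\epsilon.
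$$
So we can take $(S',V')=(S_j,V_j)$ with $j$ large.
\end{proof}

The last tool lets us choose the values of a Laurent polynomial on $\Gamma(S)$ without changing its value at $S$.

\begin{lemma}\label{interp}
Let $S$ be a block, $q\in\LL$ and $\theta>r(q(S))$. Then there is $p\in\LL$ such that $p(S)=q(S)$, $\|p\|_{\Gamma(S)}<\theta$ and $\|p\|_\T<1/2$.
\end{lemma}

\begin{proof}
The set $\Gamma=\Gamma(S)$ has zero area. Its complement has two components, one containing $0$ and the other unbounded. By the theorems of Hartogs--Rosenthal and Runge \cite{ga}, $\LL$ is dense in $C(\Gamma)$.

Choose a continuous function $\tau:\Gamma\to[0,1]$ which equals $1$ near $\sigma(S)$ and vanishes on $\T$ and wherever $|q|\geq\theta$. Let $\chi$ be the characteristic polynomial of $S$. The function $(\tau-1)q/\chi$, defined to be $0$ on $\sigma(S)$, is continuous on $\Gamma$. Approximate it by $u\in\LL$ and put $p=q+\chi u$. Then $p(S)=q(S)$, and $p$ is as close to $\tau q$ on $\Gamma$ as we wish.
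\end{proof}

\section{Proof of Theorem~\ref{tech}}\label{s4}

The operator will be a limit of blocks. The first subsection provides the step responsible for (A1), and the second one the step responsible for (A2) and (A3).

\subsection{Joining two vectors}

\begin{definition}
Let $S$ be a block on $K$, let $x_0,y_0\in K$ be unit vectors and let $0<\mu<1$. Put $\Delta(x,y)=\|x-x_0\|^2+\|y-y_0\|^2$. We say that $S$ {\it joins $x_0$ to $y_0$ with strength $\mu$} if for all $x,y\in K$ there is a polynomial $A$ in $S$ such that
\begin{equation}\label{join}
\|A\|<1,\qquad r(A)<\mu,\qquad\Re\langle Ax,y\rangle+4\mu\Delta(x,y)>\mu.
\end{equation}
\end{definition}

If $\Delta(x,y)>1/4$, then $A=0$ satisfies (\ref{join}). The important feature of this definition is that $\mu$ does not deteriorate in the next two lemmas.

\begin{lemma}\label{wit}
Suppose that a block $S$ on $K$ joins $x_0$ to $y_0$ with strength $\mu$. Then there are $\gamma>0$ and a finite set $\PP\subset\LL$ such that $\|p\|_S<1$ and $\|p\|_{\Gamma(S)}<\mu$ for $p\in\PP$, and
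\begin{equation}\label{wit1}
\max_{p\in\PP}\Re\langle p(S)x,y\rangle+4\mu\Delta(x,y)\geq\mu+\gamma\quad\text{for all }x,y\in K.
\end{equation}
If $\epsilon$ is small enough and $(S',V)$ is a $(\PP,\epsilon)$-enlargement of $S$ with $S'$ a block, then $S'$ joins $Vx_0$ to $Vy_0$ with strength $\mu$.
\end{lemma}

We call such a $\PP$ a {\it witness set}.

\begin{proof}
On the compact set $\{\Delta\leq1/2\}$, finitely many operators $A$ suffice in (\ref{join}), and the last inequality holds with a positive margin. Outside this set $A=0$ gives the margin $\mu$. By Lemma~\ref{interp}, each of these operators has the form $p(S)$ with $\|p\|_{\Gamma(S)}<\mu$. This gives $\PP$ and $\gamma$.

Let $\epsilon<\gamma/5$ be such that $\|p\|_S+2\epsilon<1$ and $\|p\|_{\Gamma(S)}+\epsilon<\mu$ for $p\in\PP$. For these $p$, the operator $p(S')$ is a polynomial in $S'$. It satisfies $\|p(S')\|<1$ by Lemma~\ref{elem}(a) and $r(p(S'))<\mu$ by (E2). Write arbitrary vectors of the new space as $x'=Vx+x_1$ and $y'=Vy+y_1$ with $x_1,y_1\perp V(K)$. Then
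$$
\Delta':=\|x'-Vx_0\|^2+\|y'-Vy_0\|^2=\Delta(x,y)+\|x_1\|^2+\|y_1\|^2.
$$
We may assume that $\Delta'\leq1/4$, so that $\|x'\|,\|y'\|\leq3/2$. By (E1),
$$
\Re\langle p(S')x',y'\rangle\geq\Re\langle p(S)x,y\rangle-\mu\|x_1\|\|y_1\|-5\epsilon.
$$
Choosing $p$ according to (\ref{wit1}), we get $\Re\langle p(S')x',y'\rangle+4\mu\Delta'\geq\mu+\gamma-5\epsilon>\mu$.
\end{proof}

For a block $S$ on $K$ and $\omega\in\T$, let
$$
S_\omega=S\oplus\omega S,\qquad D:K\to K\oplus K,\quad Dx=(x,x)/\sqrt2.
$$
The distinguished vector of $S_\omega$ is $De$.

\begin{lemma}\label{doub}
We have $d_n(S_\omega,De)=d_n(S,e)$ for all $n\in\Z$. For every column $F$, as $\omega\to1$,
$$
\|F\|_{S_\omega}\to\|F\|_S,\qquad F(S_\omega)D-DF(S)\to0,\qquad D^*F(S_\omega)-F(S)D^*\to0.
$$
If $S$ joins $x_0$ to $y_0$ with strength $\mu$ and $\omega\neq1$ is sufficiently close to $1$, then $S_\omega$ joins $Dx_0$ to $Dy_0$ with strength $\mu$.
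\end{lemma}

\begin{proof}
The first assertion holds because $d_n(\omega S,e)=d_n(S,e)$ and $d_n^2$ is additive over orthogonal sums. The second one follows by continuity. If $\omega\neq1$ is close to $1$, the spectra of $S$ and $\omega S$ are disjoint. Then $A_+\oplus A_-$ is a polynomial in $S_\omega$ whenever $A_+$ and $A_-$ are polynomials in $S$. Given $x=(x_+,x_-)/\sqrt2$ and $y=(y_+,y_-)/\sqrt2$, choose $A_\pm$ satisfying (\ref{join}) for $(x_\pm,y_\pm)$. The average of the two resulting inequalities is the inequality in (\ref{join}) for $A_+\oplus A_-$.
\end{proof}

\begin{proposition}\label{pjoin}
Let $S$ be a block on $K$, let $x_0,y_0\in K$ be unit vectors and let $\omega\in\T$. For any $\F$ and $\epsilon$, the block $S_\omega$ has an $(\F,\epsilon)$-enlargement $(S',V)$ such that $S'$ is a block which joins $VDx_0$ to $VDy_0$ with some strength.
\end{proposition}

\begin{proof}
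It is enough to construct an $(\F,12\epsilon)$-enlargement for $\epsilon<1/10$. Apply Lemma~\ref{two} to $S$ and to $\omega S$, each regarded as an enlargement of itself, with the same $\alpha$ and $\beta$. We get $(\F,4\epsilon)$-enlargements $(S^+,V^+)$ and $(S^-,V^-)$ on spaces $K^+$ and $K^-$. Put $S^0=S^+\oplus S^-$ and $V=V^+\oplus V^-$. Since $\Gamma(S_\omega)=\Gamma(S)\cup\Gamma(\omega S)$ and $d_n^2$ is additive, $(S^0,V)$ is an $(\F,4\epsilon)$-enlargement of $S_\omega$.

For $\zeta\in\{\alpha,\beta\}$, the root subspace of $S^0$ at $\zeta$ is $K_\zeta=K_\zeta^+\oplus K_\zeta^-$, where $K^\pm_\zeta\subseteq K^\pm$. Choose a basis of $K_\zeta$ which begins with a basis of $K_\zeta^-$ and in which $S^0|_{K_\zeta}$ is upper triangular. Change the entries just above the diagonal slightly, so that none of them is zero. Doing this for both values of $\zeta$, we obtain a block $S'$, arbitrarily close to $S^0$, with the same eigenvalues and root subspaces. Each $S'|_{K_\zeta}$ is a single Jordan cell which leaves $K_\zeta^-$ invariant.

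If $S'$ is close enough to $S^0$, then $(S',I)$ is an $(\F,4\epsilon)$-enlargement of $S^0$. Only (E3) needs comment. The vector $VDe$ is at distance less than $\epsilon$ from both $K_\alpha$ and $K_\beta$. By Cauchy's formula, $S'^n|_{K_\alpha}\to0$ and $S'^{-n}|_{K_\beta}\to0$ as $n\to+\infty$, uniformly for $S'$ near $S^0$. So there is $N$, independent of $S'$, such that $d_n(S',VDe)<2\epsilon$ for $|n|>N$. For $|n|\leq N$, (E3) holds by continuity. By Lemma~\ref{elem}(b), $(S',V)$ is an $(\F,12\epsilon)$-enlargement of $S_\omega$.

Now let $\|x-VDx_0\|\leq1/2$ and $\|y-VDy_0\|\leq1/2$. The distance from $VDx_0$ to $K^-$ is $1/\sqrt2$, so $x\notin K^-$. Let $\Pi_\zeta$ be the spectral projection of $S'$ onto $K_\zeta$. Then $\Pi_\zeta x\notin K_\zeta^-$ for at least one $\zeta$, which we fix. The invariant subspaces of a Jordan cell form a chain. Therefore the invariant subspace $L$ generated by $\Pi_\zeta x$ contains $K_\zeta^-$ properly, and $(S'-\zeta)L\supseteq K_\zeta^-$. It follows that every vector of $K_\zeta^-$ has the form $Ax$, where $A=p(S')(S'-\zeta)\Pi_\zeta$ is a nilpotent polynomial in $S'$.

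By Lemma~\ref{two}(1), there is $u\in K_\zeta^-$ at distance less than $1/10$ from the unit vector $(0,V^-y_0)$. Then
$$
|\langle u,y\rangle|\geq\frac1{\sqrt2}-\frac12-\frac3{20}>0.
$$
After rescaling, we get a nilpotent polynomial $A$ in $S'$ with $\|A\|<1$ and $\Re\langle Ax,y\rangle>0$. The pairs $(x,y)$ under consideration form a compact set. Hence there is $\mu\in(0,1)$ such that for each of them some such $A$ satisfies $\Re\langle Ax,y\rangle>\mu$. For all other pairs, $A=0$ satisfies (\ref{join}).
\end{proof}

\subsection{Approximation by powers in quadratic mean}

The next proposition is the main step. We represent the space, approximately, as the graph of a compact intertwiner defined by unimodular eigenvectors. Intertwiners of this kind are familiar from the construction of invariant Gaussian measures \cite[Chapter~5]{bm}.

\begin{proposition}\label{ppow}
Let $S$ be a block on $K$, let $q\in\LL$ and let $s\in\{1,-1\}$. For any $\F$ and $\epsilon$ there are an $(\F,\epsilon)$-enlargement $(S',V')$ of $S$, with $S'$ a block, and non-zero integers $c_1,\dots,c_m$ of sign $s$ such that the column
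$$
G=m^{-1/2}(z^{c_1}-q,\dots,z^{c_m}-q)
$$
satisfies $\|G\|_{S'}<2\|q\|_S+4$ and $\|G(S')V'\|<\epsilon$. Moreover, $\limsup_{|n|\to\infty}d_n(S',V'e)<\epsilon$.
\end{proposition}

\begin{proof}
We assume that $\epsilon<1/100$ and prove the statement with $52\epsilon$ in place of $\epsilon$, which suffices.

{\it Step $1$: the intertwiner.} By Lemma~\ref{interp}, there is $h\in\LL$ such that
$$
h(S)=q(S),\qquad\|h\|_{\Gamma(S)}<\|q\|_S+1,\qquad\|h\|_\T<1/2.
$$
Add $h-q$ to $\F$. Let $\widehat S$, $\widehat H\supseteq K$ and $E$ be provided by Lemma~\ref{rota} for $S$, $\F$ and $\epsilon$. Fix $\delta\in(0,\epsilon)$ with $3C\delta<\epsilon$, where $C$ is the constant in Lemma~\ref{elem}(c).

For a probability measure $\nu$ on $\T$, let $U$ be multiplication by $z$ on $L^2(\nu;K)$, and define
$$
X_\nu:L^2(\nu;K)\to\widehat H,\qquad X_\nu g=\int_\T E(z)g(z)\,d\nu(z).
$$
Then $\widehat SX_\nu=X_\nu U$. Put $X=X_\lambda$. By the Riemann--Lebesgue lemma,
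\begin{equation}\label{rl}
\|X(z^l\psi)\|\to0\ \ \text{as $|l|\to\infty$, for every continuous $\psi:\T\to K$.}
\end{equation}
The operator $X$ maps the $K$-valued trigonometric polynomials onto a dense subspace of $\widehat H$. Indeed, if $\xi$ is orthogonal to this subspace, then each function $\langle E(\cdot)x,\xi\rangle$ vanishes on $\T$ and hence on $\Omega$, so $\xi=0$.

Choose a linear map $x\mapsto f_x$ from $K$ to the $K$-valued trigonometric polynomials such that $\|Xf_x-x\|\leq\delta\|x\|$. Put $f=f_e$. By (\ref{rl}), there is $N$ such that $\|X(z^nf)\|<\epsilon$ for $|n|>N$. For these $n$ we set $g_n=f$. For $|n|\leq N$ we use the density just proved and the equalities $X(z^ng)=\widehat S^nXg$ and $\widehat S^n|_K=S^n$ to choose trigonometric polynomials $g_n$. In this way we can arrange that
\begin{equation}\label{gn}
\bigl(\|Xg_n-e\|^2+\|X(z^ng_n)\|^2\bigr)^{1/2}\leq d_n(S,e)+2\epsilon\quad\text{for all }n\in\Z.
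\end{equation}
There are only finitely many distinct $g_n$. So we can fix $t>0$ and then $m\in\N$ such that
\begin{equation}\label{tm}
t\|f_x\|_\infty\leq\delta\|x\|,\qquad t\|g_n\|_\infty\leq\delta,\qquad mt^2\geq\max_{z\in\T}\|E(z)\|^2
\end{equation}
for all $x\in K$ and $n\in\Z$.

{\it Step $2$: the Riesz product.} For $z,w\in\T$, put
$$
\Phi(z,w)=\prod_{k=1}^m\bigl(1+h(z)w^{-3^k}+\overline{h(z)}w^{3^k}\bigr)=\sum_{j\in\Z}\phi_j(z)w^{-j}.
$$
Since $\|h\|_\T<1/2$, we have $\Phi>0$. An integer has at most one representation as $\sum a_k3^k$ with $a_k\in\{0,1,-1\}$. Hence at most $3^m$ of the trigonometric polynomials $\phi_j$ are non-zero, and
\begin{equation}\label{phi}
\phi_0=1,\quad\phi_{-j}=\overline{\phi_j},\quad|\phi_j|\leq\tfrac12\ \ (j\neq0),\quad\phi_{3^k}=h,\quad\phi_{3^k-3^l}=|h|^2\ \ (k\neq l),
\end{equation}
where $1\leq k,l\leq m$. Let $c$ be an integer of sign $s$ and put
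$$
d\nu(z)=\Phi(z,z^c)\,d\lambda(z),\qquad c_k=3^kc.
$$
We shall let $|c|\to\infty$; nothing chosen before depends on $c$. If $\psi$ is a fixed trigonometric polynomial and $|c|$ is large, then $\int z^{jc}\psi\,d\nu=\int\phi_j\psi\,d\lambda$ for all $j$. Thus for large $|c|$ the measure $\nu$ is a probability measure and, by (\ref{phi}),
\begin{equation}\label{orth}
\int(z^{c_k}-h)\overline{(z^{c_l}-h)}\,d\nu=0\ \ (k\neq l),\qquad\int|z^{c_k}-h|^2\,d\nu=\int(1-|h|^2)\,d\lambda\leq1.
\end{equation}
Moreover, for a fixed continuous $g$, (\ref{rl}) gives
\begin{equation}\label{low}
X_\nu(z^rg)=\sum_iX(z^{r-ic}\phi_ig)=X(z^rg)+o(1)\quad\text{uniformly for }|r|\leq|c|/2.
\end{equation}

{\it Step $3$: the new operator.} The space
$$
M=\{(X_\nu g,tg):g\in L^2(\nu;K)\}\subseteq\widehat H\oplus L^2(\nu;K)
$$
is closed and invariant under $\widehat S\oplus U$ and its inverse. Let $R$ be the restriction of $\widehat S\oplus U$ to $M$. It is similar to $U$, so $\Gamma(R)=\T$ and (E2) holds for $R$.

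Since $\|F(U)\|\leq\|F\|_\T$ for every column $F$, the operator $\widehat S\oplus U$ satisfies (E1) with the isometry $x\mapsto(x,0)$. By (\ref{tm}) and (\ref{low}), if $|c|$ is large, then every unit vector $(x,0)$ with $x\in K$ is at distance at most $3\delta$ from $(X_\nu f_x,tf_x)\in M$. Lemma~\ref{elem}(c) gives an isometry $V:K\to M$ such that $(R,V)$ satisfies (E1) with $2\epsilon$ and
\begin{equation}\label{V}
\|Vx-(x,0)\|\leq6\delta\|x\|\quad\text{for }x\in K.
\end{equation}

{\it Step $4$: verification of {\rm(E3)}.} We claim that if $|c|$ is large, then for {\it every} $n\in\Z$ there is a continuous $g:\T\to K$ such that
\begin{equation}\label{claim}
t\|g\|_\infty\leq2\delta,\qquad\bigl(\|X_\nu g-e\|^2+\|X_\nu(z^ng)\|^2\bigr)^{1/2}\leq d_n(S,e)+3\epsilon.
\end{equation}
Write $n=jc+r$ with $|r|\leq|c|/2$. If $j=0$, then $g=g_n$ will do, by (\ref{gn}), (\ref{tm}) and (\ref{low}). If $j\neq0$, take
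$$
g=(1-\phi_jz^{-jc})a,\qquad\text{where}\quad a=\frac f{1-|\phi_j|^2}.
$$
Since $|\phi_j|\leq1/2$, we have $\|g\|_\infty\leq2\|f\|_\infty$. Expanding the density of $\nu$, we obtain
\begin{align*}
X_\nu g&=\sum_iX(z^{-ic}\phi_ia)-\sum_iX(z^{-(i+j)c}\phi_i\phi_ja),\\
X_\nu(z^ng)&=\sum_iX(z^{r+(j-i)c}\phi_ia)-\sum_iX(z^{r-ic}\phi_i\phi_ja).
\end{align*}
In the first line, the term $i=0$ of the first sum and the term $i=-j$ of the second sum combine to $X((1-|\phi_j|^2)a)=Xf$. In the second line, the term $i=j$ of the first sum cancels the term $i=0$ of the second sum. Each line has at most $2\cdot3^m$ other non-zero terms. They are of the form $\pm X(z^l\psi)$, where $|l|\geq|c|/2$ and $\psi$ belongs to a finite set of continuous functions which does not depend on $c$ or $n$. By (\ref{rl}), $X_\nu g=Xf+o(1)$ and $X_\nu(z^ng)=o(1)$, uniformly in $n$. Since $\|Xf-e\|\leq\delta<\epsilon$, the claim follows.

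Testing the definition of $d_n(R,Ve)$ on the vector $(X_\nu g,tg)$ and using (\ref{V}) and (\ref{claim}), we get
$$
d_n(R,Ve)\leq d_n(S,e)+3\epsilon+10\delta.
$$
We now fix $c$ so that all of the above holds. Then $(R,V)$ is an $(\F,13\epsilon)$-enlargement of $S$.

{\it Step $5$: the mean square estimate.} Put $G_0=m^{-1/2}(z^{c_1}-h,\dots,z^{c_m}-h)$ and let $\xi=(X_\nu g,tg)\in M$. By (\ref{orth}) and Bessel's inequality for the $\widehat H$-valued function $Eg$,
$$
\sum_{k=1}^m\|X_\nu((z^{c_k}-h)g)\|^2\leq\int\|E(z)g(z)\|^2\,d\nu(z)\leq mt^2\|g\|^2,
$$
where the last inequality comes from (\ref{tm}) and $\|g\|$ is the norm in $L^2(\nu;K)$. Since $|z^{c_k}-h|\leq3/2$ on $\T$, it follows that
$$
\|G_0(R)\xi\|^2\leq t^2\|g\|^2+\tfrac94t^2\|g\|^2\leq4\|tg\|^2.
$$
Thus $\|G_0(R)\xi\|$ is at most twice the norm of the second component of $\xi$. Consequently $\|G_0\|_R\leq2$, and $\|G_0(R)V\|\leq12\delta$ by (\ref{V}).

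The difference $G-G_0$ equals $m^{-1/2}(h-q,\dots,h-q)$. Recall that $h-q\in\F$, that $(h-q)(S)=0$ and that $\|h-q\|_S<2\|q\|_S+1$. By Lemma~\ref{elem}(a) and (E1),
$$
\|G\|_R<2\|q\|_S+3+26\epsilon,\qquad\|G(R)V\|<14\epsilon.
$$
Finally, apply Lemma~\ref{two} to $(R,V)$ and $G$, with $13\epsilon$ in place of $\epsilon$. We obtain an $(\F,52\epsilon)$-enlargement $(S',V')$ of $S$ in which $S'$ is a block, and
$$
\|G\|_{S'}<2\|q\|_S+3+52\epsilon,\qquad\|G(S')V'\|<27\epsilon,\qquad\limsup_{|n|\to\infty}d_n(S',V'e)\leq13\epsilon.
$$
This completes the proof.
\end{proof}

\subsection{Passage to the limit}

Let $e=e_1,e_2,\dots$ be the standard basis of $\ell_2$. Fix a sequence $(x_k,y_k)$ of pairs of unit vectors which is dense in the set of all such pairs, with $x_k$ and $y_k$ in the span of $e_1,\dots,e_k$. Fix also a sequence $(q_k,s_k)$ in which every pair consisting of a Laurent polynomial with coefficients in ${\mathbb Q}+i{\mathbb Q}$ and a sign occurs infinitely often. For $q=\sum a_jz^j$, put $C(q)=2\sum|a_j|\rho^{|j|}+4$.

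We construct blocks $S_k$ on spaces $K_k$ and finite sets of columns $\F_1\subseteq\F_2\subseteq\dots$. Here $K_k$ is the span of an initial segment of the basis and $\dim K_{k+1}\geq2\dim K_k$. In particular, $x_k,y_k\in K_k$. Let $P_k$ be the orthogonal projection onto $K_k$. We require the following for every $k$.
\begin{itemize}\itemsep=0pt
\item[\rm(T1)] $z/\rho$ and $z^{-1}/\rho$ belong to $\F_k$, and $\|F\|_{S_k}<1$ for all $F\in\F_k$.
\item[\rm(T2)] For $F\in\F_k$, the operators $(F(S_{k+1})-F(S_k))|_{K_k}$ and $(P_kF(S_{k+1})-F(S_k)P_k)|_{K_{k+1}}$ have norm at most $2^{-k}$.
\item[\rm(T3)] $d_n(S_{k+1},e)\leq d_n(S_k,e)+2^{-k}$ for all $n\in\Z$, and $\limsup_{|n|\to\infty}d_n(S_{k+1},e)\leq2^{-k}$.
\item[\rm(T4)] For each $j<k$, the block $S_k$ joins $x_j$ to $y_j$ with a strength $\mu_j$ which does not depend on $k$, and $\F_k$ contains a corresponding witness set.
\item[\rm(T5)] There is a column $G_k=m^{-1/2}(z^{c_1}-q_k,\dots,z^{c_m}-q_k)$, with all $c_i$ non-zero and of sign $s_k$, such that $G_k/C(q_k)\in\F_{k+1}$ and $\|G_k(S_{k+1})|_{K_k}\|\leq2^{-k}$.
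\end{itemize}

We start with $K_1=\C e$, a scalar $S_1\in(1,\rho)$ and $\F_1=\{z/\rho,z^{-1}/\rho\}$. Given $S_k$ and $\F_k$, we perform three operations.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] Pass to $(S_k)_\omega$ with $\omega\neq1$ close to $1$. By Lemma~\ref{doub}, the pairs with $j<k$ remain joined with the same strengths.
\item[\rm(ii)] Apply Proposition~\ref{pjoin} to join the images of $x_k$ and $y_k$. This defines $\mu_k$.
\item[\rm(iii)] Apply Proposition~\ref{ppow} to the resulting block, with $q=q_k$ and $s=s_k$. This defines $S_{k+1}$ and $G_k$.
\end{itemize}
In (ii) and (iii), we let $\F$ consist of $\F_k$ and of witness sets, for the block being enlarged, of all pairs joined so far. We identify the final space with $K_{k+1}$ in such a way that the composition of the three isometries becomes the inclusion of $K_k$.

Choose $|\omega-1|$ and then the two values of $\epsilon$ small enough. By Lemma~\ref{wit}, all the joins survive with unchanged strengths. By Lemmas~\ref{doub} and~\ref{elem}(a), the finitely many strict inequalities in (T1) survive each operation. Conditions (T2) and (T3) follow from Lemma~\ref{doub}, (E1), (E3) and the last assertion of Proposition~\ref{ppow}. The block $\widetilde S$ obtained in (ii) satisfies $\|z^{\pm1}\|_{\widetilde S}<\rho$. Hence $2\|q_k\|_{\widetilde S}+4\leq C(q_k)$ and $\|G_k\|_{S_{k+1}}<C(q_k)$. Let $\F_{k+1}$ consist of $\F_k$, the column $G_k/C(q_k)$ and witness sets for $S_{k+1}$ of the pairs with $j\leq k$. This completes the induction.

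By (T1) and (T2), the operators $S_kP_k$ and $S_k^{-1}P_k$ have norm at most $\rho$ and converge strongly, together with their adjoints. Products of bounded strongly convergent sequences converge strongly. So the limits are an invertible operator $S$ and its inverse, $\|S^{\pm1}\|\leq\rho$, and $F(S_k)P_k\to F(S)$ strongly for every column $F$. Using (T1) and (T2) again, we get
\begin{equation}\label{lim}
\|F(S)\|\leq1\quad\text{and}\quad\|(F(S)-F(S_k))|_{K_k}\|\leq2^{1-k}\quad\text{for }F\in\F_k.
\end{equation}
It remains to verify (A1)--(A3).

\smallskip
(A1). Let $x$ and $y$ be unit vectors. Choose $j$ with $\|x-x_j\|<1/10$ and $\|y-y_j\|<1/10$. For $k>j$, the same inequalities hold with $P_kx$ and $P_ky$ in place of $x$ and $y$. By (T4) and (\ref{wit1}), there is a Laurent polynomial $p\in\F_k$ such that $\Re\langle p(S_k)P_kx,P_ky\rangle>\mu_j/2$. By (\ref{lim}),
$$
|\langle p(S)x,y\rangle|\geq\mu_j/2-2^{1-k}-\|x-P_kx\|-\|y-P_ky\|.
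$$
The right-hand side is positive for large $k$.

\smallskip
(A2). It suffices to consider $q$ with coefficients in ${\mathbb Q}+i{\mathbb Q}$. Fix such a $q$ and a sign $s$, and let $k$ tend to infinity through the indices with $(q_k,s_k)=(q,s)$. By (T5) and (\ref{lim}),
$$
\|G_k(S)\|\leq C(q),\qquad\|G_k(S)|_{K_k}\|\leq(1+C(q))2^{-k}.
$$
Hence $G_k(S)u\to0$ for every $u\in\ell_2$. For any $u_1,\dots,u_l\in\ell_2$, the number $\sum_i\|G_k(S)u_i\|^2$ is the average of $\sum_i\|S^cu_i-q(S)u_i\|^2$ over the exponents $c$ occurring in $G_k$. So the latter sum can be made arbitrarily small with a non-zero exponent $c$ of sign $s$. This proves (A2).

\smallskip
(A3). For any operator $A$ and any unit vector $e$,
$$
\inf_y\bigl(\|y-e\|^2+\|Ay\|^2\bigr)=1-\langle(I+A^*A)^{-1}e,e\rangle.
$$
For each $n$, the operators $S_k^nP_k$ are uniformly bounded and converge strongly to $S^n$, together with their adjoints. Therefore $d_n(S,e)=\lim_kd_n(S_k,e)$. By (T3), $d_n(S,e)\leq d_n(S_{k+1},e)+2^{-k}$ for all $n$ and $k$. Hence $\limsup_{|n|\to\infty}d_n(S,e)\leq2^{1-k}$ for every $k$. This proves (A3) and completes the proof of Theorem~\ref{tech}. \qed

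\section{Further comments and open questions}\label{s5}

\begin{remark}
Theorems~\ref{main1} and~\ref{main2} also hold on the real Hilbert space. It is enough to regard the complex space $\ell_2$ as a real one, which changes neither the norm nor the weak topology.
\end{remark}

The escape to infinity in Theorem~\ref{main1} is necessarily slow. By Theorem~B, $\sum_{n\geq0}\|T^nx\|^{-2}=\infty$ for every non-zero $x$. The same theorem gives the following standard restriction.

\begin{proposition}\label{rad}
If $T$ is a weakly hypertransitive operator on a Hilbert space, then $r(T)=1<\|T\|$.
\end{proposition}

\begin{proof}
A weakly dense set is unbounded, so $r(T)\geq1$ and $\|T\|>1$. Suppose that $1<a<r(T)$. Choose unit vectors $y_n$ with $\|T^{*n}y_n\|\geq r(T)^n/2$. Theorem~B, applied to the vectors $a^{-n}T^{*n}y_n$, gives $x$ such that $\|T^nx\|\geq a^n$ for all $n\geq0$. Applying Theorem~B again, we see that $O(T,x)$ is not weakly dense.
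\end{proof}

Applying Proposition~\ref{rad} to $T$ and $T^{-1}$, we see that the operators constructed above have spectrum in $\T$. The proposition also shows that the condition $\rho>1$ cannot be relaxed. Furthermore, the norm of a Toeplitz operator on the Hardy space equals its spectral radius. So no Toeplitz operator is weakly hypertransitive, and Theorem~\ref{main1} cannot be realized in the class studied in \cite{sh}.

The weakly hypercyclic operators of \cite{cs,sh} are expansions, that is, they satisfy $\|Tx\|\geq\|x\|$ for all $x$. Our operator satisfies only $\|Tx\|\geq\|x\|/\rho$, and we do not know whether this can be improved.

\begin{question}
Is there a weakly hypertransitive expansion on a Hilbert space?
\end{question}

Our construction gives no explicit rate of escape, since its parameters are chosen by compactness and approximation arguments.

\begin{question}
For which sequences $a_n\to\infty$ is there a weakly hypertransitive operator $T$ on a Hilbert space such that $\inf_n\|T^nx\|/a_n>0$ for every non-zero $x$? Is the necessary condition $\sum a_n^{-2}=\infty$ sufficient?
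\end{question}

\end{document}
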